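\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\hC}{\widehat{\sC}}
\newcommand{\hZ}{\widehat{\sZ}}
\newcommand{\hM}{\widehat{\sM}}
\newcommand{\oB}{\overline{B}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

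\title{Simple algebras in finite tensor categories and loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elduque described the graded-central-simple algebras, for an abelian grading group, as cocycle twisted loop algebras. This description is extended to a setting that also contains all finite tensor categories, and hence the actions and coactions of all finite-dimensional Hopf algebras. The subgroup and the cocycle are replaced by a simple commutative algebra in the Drinfeld center. The ground field and the dimension of the algebras are arbitrary, and there is a version for prime algebras. For general Hopf algebras the statement is shown to fail.
\end{abstract}

\maketitle

\section{Introduction}

For an abelian group $G$, Allison, Berman, Faulkner and Pianzola \cite{ABFP} realized the $G$-graded-central-simple nonassociative algebras with split centroid as loop algebras. Elduque \cite[Theorem 5.2]{Eld} disposed of the condition on the centroid. He proved that every graded-central-simple algebra is a cocycle twisted loop algebra $L_\pi^\tau(A)$ of a central simple algebra $A$ graded by a quotient of $G$, and he determined when two of these are isomorphic.

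Our aim is to replace the grading by a coaction of any finite-dimensional Hopf algebra $H$, or more generally to work in any finite tensor category, and also to weaken simplicity to primeness. The ordinary centroid is too small for this. For instance, Sweedler's algebra, coacting on itself, has no proper costable ideals and has trivial centroid, and yet it is not simple. We use instead a centroid that lives in the Drinfeld center.

We prove that this centroid is a field, in the appropriate sense, and that a simple algebra is absolutely simple over it and over no other field. This gives a realization theorem, its converse, and an isomorphism criterion (Theorem \ref{th:main}), with Elduque's theorem as the case of abelian groups. For a central simple $H$-comodule algebra $B$, of any dimension, the centroid is a finite-dimensional Yetter--Drinfeld algebra. It determines all the ordinary ideals of $B$, and $B$ is given by an explicit loop formula in terms of an ordinary simple algebra (Theorem \ref{th:Hopf}).

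Simple nonassociative algebras with a group action were treated by Etingof \cite{Et}. For \emph{associative} algebras under finiteness conditions, the closest results are those of Skryabin \cite{Sk} on comodule algebras, and the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that simple algebras of finite length in a finite tensor category are exact. Simple commutative ind-algebras in symmetric categories are studied in \cite{CS}. Our centroid combines Davydov's full centre of an associative algebra \cite{Dav} with the extended centroid of Erickson, Martindale and Osborn \cite{EMO}. Since no chain condition is imposed on the algebras, the necessary finiteness has to be proved, and this is the main difficulty.

\smallskip

The ground field $\FF$ is arbitrary. Algebras need not be associative, unital, or of finite dimension or length. A \emph{tensor category} is an essentially small $\FF$-linear abelian rigid monoidal category with $\End(\one)=\FF$, objects of finite length and finite-dimensional morphism spaces. It is \emph{finite} if it has enough projectives and finitely many simple objects. Associativity constraints are suppressed. Our general reference is \cite{EGNO}.

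\medskip

Section \ref{se:prelim} fixes the setting. The centroid is constructed in Section \ref{se:centroid}, and loop algebras are defined in Section \ref{se:loop}. Section \ref{se:main} is devoted to the main theorem. Section \ref{se:Hopf} makes it explicit for finite-dimensional Hopf algebras, and shows that it does not hold for all Hopf algebras.

\section{Central objects and bimodules}\label{se:prelim}

\subsection{Admissible pairs}
Let $\sC$ be a tensor category and $\hC$ its ind-completion. If $\sC$ consists of the finite-dimensional comodules over a Hopf algebra, $\hC$ consists of all comodules. Tensoring with a nonzero object of $\hC$ is exact and faithful, and preserves direct sums.

An object of the Drinfeld center of $\sC$ is an object $X$ together with natural isomorphisms $e^X_V:V\ot X\to X\ot V$ such that $e^X_{V\ot W}=(e^X_V\ot W)(V\ot e^X_W)$. These extend to ind-objects, and they make the center a braided category.

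\begin{df}
Let $\sZ$ be a full subcategory of the center of $\sC$ that contains $\one$ and is closed under finite direct sums, subquotients, tensor products and duals. Let $\Gamma$ be the abelian group of isomorphism classes of invertible objects $\gamma\in\sZ$ that are \emph{transparent}: $e^\gamma_Xe^X_\gamma=\id$ for all $X\in\sZ$. The pair $(\sC,\sZ)$ is \emph{admissible} if $\sZ$ has enough projectives and its simple objects form finitely many $\Gamma$-orbits.
\end{df}

\begin{example}\label{ex:pairs}
The following pairs are admissible.
\begin{enumerate}
\item $\sC=\sZ$ is the category of finite-dimensional $G$-graded spaces, for any abelian group $G$, and $e$ is the flip. Here $\Gamma=G$.
\item $\sC$ is any finite tensor category and $\sZ$ is its whole center. The center is finite, being the category of modules over a right exact monad on $\sC$ \cite{DS}.
\item $\sC$ and $\sZ$ consist of the $G$-graded objects of the two categories in (2).
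\end{enumerate}
\end{example}

An admissible pair is fixed from now on. Left and right duals in $\sZ$ are isomorphic, and are denoted by $X^*$. The projective objects of $\sZ$ are closed under duals and under tensoring with any object. Let $P_1,\dots,P_r$ represent the $\Gamma$-orbits of indecomposable projectives, with $P_1$ the projective cover of $\one$, and put
\[
P=\bigoplus_{i=1}^r(P_i\oplus P_i^*).
\]
Then $P\cong P^*$, the unit $\one$ is both a quotient and a subobject of $P$, and every object of $\sZ$ is a quotient of a finite direct sum of objects $\gamma\ot P$, $\gamma\in\Gamma$.

\subsection{Algebras and bimodules}
An \emph{algebra} is an object $B\in\hC$ with a morphism $m:B\ot B\to B$. Ideals are understood to be subobjects in $\hC$, and $IJ$ denotes the image of $I\ot J$. The algebra is \emph{simple} if $BB\neq0$ and its only ideals are $0$ and $B$. It is \emph{prime} if $B\ne0$ and $IJ\neq0$ for all nonzero ideals $I,J$.

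A \emph{bimodule} is an object $M\in\hC$ with morphisms $B\ot M\to M$ and $M\ot B\to M$, subject to no axioms. Bimodules form a Grothendieck category, whose morphism spaces are denoted by $\Hom_B$. A simple algebra is \emph{central} if $\End_B(B)=\FF$. In Example \ref{ex:pairs}(1), central simple thus means graded-central-simple.

For $X\in\hZ$ and a bimodule $M$, the object $X\ot M$ is a bimodule, the left action being defined through $e^X_B$. This is an action of $\hZ$ on bimodules. For $X\in\sZ$, the functor $X^*\ot-$ is both left and right adjoint to $X\ot-$.

\begin{df}
A \emph{$\sZ$-field} is a nonzero associative unital algebra $K$ in $\hZ$ which is commutative ($me^K_K=m$) and has no ideals in $\hZ$ other than $0$ and $K$. It is \emph{connected} if $\Hom_{\hZ}(\one,K)=\FF$. An \emph{extension} is a unital homomorphism $K\to K'$ of $\sZ$-fields in $\hZ$.
\end{df}

By commutativity, a $\sZ$-field has no proper nonzero one-sided ideals in $\hZ$ either.

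Given $Y_1,\dots,Y_n\in\sZ$ and a bracketing of $n$ factors, let
\[
\mu:(Y_1\ot B)\ot\cdots\ot(Y_n\ot B)\longrightarrow Y_1\ot\cdots\ot Y_n\ot B
\]
be the morphism that moves each $Y_i$ to the left past the copies of $B$, using $e^{Y_i}$, and then multiplies according to the bracketing. Let
\[
t_j=\id\ot e^{Y_{j+1}\ot\cdots\ot Y_n}_{Y_j}:Y_1\ot\cdots\ot Y_n\longrightarrow W\ot Y_j,\qquad W=\bigotimes_{i\neq j}Y_i .
\]

\begin{lemma}\label{le:mu}
Let $M\subseteq Y_j\ot B$ be a subbimodule and $f:M\to Y_j'\ot B$ a bimodule morphism, with $Y_j'\in\sZ$. If the $j$-th factor is restricted to $M$, then $(t_j\ot B)\mu$ takes values in $W\ot M$, and
\[
(W\ot f)(t_j\ot B)\mu=(t'_j\ot B)\mu'\,(\id\ot\cdots\ot f\ot\cdots\ot\id),
\]
where $t_j'$ and $\mu'$ are defined with $Y_j'$ in place of $Y_j$.
\end{lemma}
\begin{proof}
Put any bimodule $N$ in the place of $Y_j\ot B$, move the $Y_i$ with $i\neq j$ to the left, and multiply. This gives a morphism $\nu_N$ into $W\ot N$, natural in $N$. For $N=Y_j\ot B$, the multiplication begins by moving $Y_j$ past $B^{\ot(j-1)}$. By naturality of $e^{Y_{j+1}\ot\cdots\ot Y_n}$, this move may be done before the later $Y_i$ cross these factors. Hence $\nu_N=(t_j\ot B)\mu$. Now apply the naturality of $\nu$ to the inclusion of $M$ and to $f$.
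\end{proof}

\section{Centroids}\label{se:centroid}

Throughout this section $B$ is a prime algebra.

\subsection{Chains of subbimodules}
Playing $n!$ against the exponential growth of tensor powers is an idea of Deligne \cite{Del}, used for braids by Etingof and Penneys \cite{EP}. Here it is applied to maps that are only partially defined.

\begin{proposition}\label{pr:bound}
Let $X\in\sZ$, let $0=M_0\subseteq M_1\subseteq\cdots\subseteq M_n\subseteq X\ot B$ be subbimodules, and let $f_i:M_i\to\gamma_i\ot B$, with $\gamma_i\in\Gamma$, be nonzero bimodule morphisms such that $f_i(M_{i-1})=0$. Then
\[
n!\leq\dim_\FF\End_\sZ(X^{\ot n}).
\]
In particular, $n$ is bounded in terms of $X$.
\end{proposition}
\begin{proof}
For a permutation $w$ of $1,\dots,n$, label the $p$-th factor of $X^{\ot n}$ by $w(p)$. Let $b_w\in\End_\sZ(X^{\ot n})$ be the braid that first moves the factor labelled $n$ to place $n$ by the appropriate $t_j$, then moves the factor labelled $n-1$ to place $n-1$ in the same way, and so on. We show that the $b_w$ are linearly independent.

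Put $\delta_i=\gamma_n\ot\cdots\ot\gamma_{i+1}$, and let
\[
v_i:\delta_i\ot X^{\ot(i-1)}\ot M_i\longrightarrow\delta_{i-1}\ot X^{\ot(i-1)}\ot B
\]
apply $f_i$ and then move $\gamma_i$ past $X^{\ot(i-1)}$. The composite $v=v_1\cdots v_n$ is defined on a subobject $D$ of $X^{\ot n}\ot B$, an iterated inverse image.

The image of $f_i$ is $\gamma_i\ot I_i$ for a nonzero ideal $I_i$. Fix a permutation $\sigma$. There is a nonzero bracketed product of $I_{\sigma(1)},\dots,I_{\sigma(n)}$, in this order, with some copies of $B$ inserted. Indeed, a nonzero product of this kind for the first $p$ ideals generates an ideal, whose product with $I_{\sigma(p+1)}$ is nonzero by primeness. Take the morphism $\mu$ for this bracketing, with $Y=X$ at the places of the ideals and $Y=\one$ elsewhere. Let $u_\sigma$ be its restriction to $M_{\sigma(p)}$ at the place of each $I_{\sigma(p)}$. We claim that $(b_w\ot B)u_\sigma$ takes values in $D$ for every $w$, and that
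\begin{equation}\label{eq:dual}
v(b_w\ot B)u_\sigma\neq0\quad\Longleftrightarrow\quad w=\sigma .
\end{equation}

Apply $v_n,v_{n-1},\dots$ in turn. Suppose that $w^{-1}$ and $\sigma^{-1}$ agree on $i+1,\dots,n$, and that $v_{i+1}\cdots v_n(b_w\ot B)u_\sigma$ is defined and is the following composite:
\begin{itemize}
\item apply $f_l$ to the factor $M_l$ for each $l>i$, and then apply $\mu$;
\item apply a braid that collects $\delta_i$ on the left and performs the last $i$ moves of $b_w$ on the remaining $i$ copies of $X$.
\end{itemize}
This holds for $i=n$. Crossings that involve some $\gamma_l$ can be reversed at will, by transparency. So the braid can be written as the $t_j$ that takes the copy of $X$ labelled $i$ to the last place, followed by a braid on the other factors. That copy comes from the factor $M_s$, where $s=\sigma(w^{-1}(i))\leq i$. By Lemma \ref{le:mu}, $v_i$ can be applied, and $f_i$ can be moved to the beginning of the composite, where it acts on $M_s\subseteq M_i$. If $s<i$ the result is zero. If $s=i$, our supposition holds for $i-1$.

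We reach $i=0$ exactly when $w=\sigma$. The image is then the tensor product of $\delta_0$ with the chosen nonzero product of ideals. This proves \eqref{eq:dual}, and hence the independence of the $b_w$.

Finally, by admissibility there is a number $c$ that bounds the length of $X\ot T$ and $\dim_\FF\End(T)$ for all simple $T\in\sZ$. Thus $n!\leq c^{2n+1}$.
\end{proof}

\subsection{Localization}
Let $E$ be the injective hull of the bimodule $B$. Call a bimodule $M$ \emph{torsion} if $\Hom_B(X\ot M,E)=0$ for all $X\in\sZ$, and \emph{torsion-free} if it has no nonzero torsion subbimodule. The torsion bimodules form a localizing subcategory, stable under $\hZ$. We have:
\begin{enumerate}
\item[(T1)] If $MI=0$ for a nonzero ideal $I$, then $M$ is torsion. In particular, $B/I$ is torsion.
\item[(T2)] $B$ is torsion-free. If $M$ is torsion-free, so is $X\ot M$ for $X\in\sZ$.
\item[(T3)] If $M$ is not torsion, some subbimodule of $P\ot M$ has a nonzero morphism to $\gamma\ot B$ for some $\gamma\in\Gamma$.
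\end{enumerate}
For (T1), a nonzero image of $X\ot M$ in $E$ would meet $B$ in an ideal $J\ne0$ with $JI=0$. The first part of (T2) is clear and the second follows by adjunction. For (T3), take a nonzero morphism $\gamma^{-1}\ot P\ot M\to E$ and restrict it to the inverse image of $B$.

Let $M\mapsto\overline M$ be the functor to the Gabriel quotient by the torsion bimodules \cite[Chapter III]{Gab}. It is exact and preserves direct sums, and the action of $\hZ$ passes to the quotient. Every subobject of $\overline M$ is $\overline N$ for some $N\subseteq M$. The localization $\tB$ of $B$ is a torsion-free bimodule containing $B$, with $\tB/B$ torsion, such that $\Hom_B(M,\tB)=\Hom(\overline M,\oB)$ for all $M$.

By (T1) and (T2), $\oB$ is simple. Let $\sM$ be the full subcategory of subquotients of the objects $X\ot\oB$, $X\in\sZ$. By (T3),
\begin{equation}\label{eq:trans}
\text{for $0\neq M\in\sM$, $\oB$ is a subquotient of $X\ot M$ for some $X\in\sZ$.}
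\end{equation}

\begin{lemma}\label{le:finite}
The objects of $\sM$ have finite length, and $\KK=\End(\oB)$ is a field. The category $\sM$ is $\KK$-linear with finite-dimensional morphism spaces, and the functors $X\ot-$ are $\KK$-linear.
\end{lemma}
\begin{proof}
A strict chain of length $n$ in $X\ot\oB$ lifts to a chain $N_0\subseteq\cdots\subseteq N_n$ in $X\ot B$ whose factors are not torsion. Property (T3) provides bimodules $M_i$ with $P\ot N_{i-1}\subseteq M_i\subseteq P\ot N_i$ to which Proposition \ref{pr:bound} applies, for the object $P\ot X$. So $n$ is bounded.

An element of the division ring $\KK$ is represented by a bimodule morphism $a:I\to B$, with $I$ a nonzero ideal. For a subbimodule $N\subseteq X\ot B$ put $N'=N\cap(X\ot I)$. Then $\overline{N'}=\overline N$, and
\[
\bigl((X\ot a)N'\bigr)I=N'a(I)\subseteq N.
\]
By (T1), $X\ot a$ preserves $\overline N$. Hence $\KK$ acts on all subquotients of $X\ot\oB$. A morphism between subquotients of $X\ot\oB$ and $Y\ot\oB$ commutes with this action, because its graph is a subquotient of $(X\oplus Y)\ot\oB$. This proves that $\KK$ is commutative, as well as the assertions on linearity.

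It remains to bound $\End(T)$ for a simple $T\in\sM$. Choose $X$ for $T$ as in \eqref{eq:trans}, and let $E'$ be the injective hull of $\oB$ in $\hM$. The $\KK$-dimension of $\Hom(X\ot T,E')$ is the multiplicity $[X\ot T:\oB]$, which is finite and nonzero. This space is a module over the division $\KK$-algebra $\End(T)$, which is therefore finite-dimensional.
\end{proof}

For finite categories the next result is a form of the main theorem of \cite{CSZ}. We give a direct proof. The use of a Perron--Frobenius vector in such questions goes back to \cite{KMMZ}.

\begin{proposition}\label{pr:split}
If $Q\in\sZ$ is projective and $N\in\sM$, then $Q\ot N$ is injective and projective in $\sM$. Thus $Q\ot-$ splits all short exact sequences in $\sM$. Moreover, $N$ is both a subobject and a quotient of $Q'\ot\oB$ for some projective $Q'\in\sZ$.
\end{proposition}
\begin{proof}
The group $\Gamma$ acts on the simple objects of $\sM$. There are finitely many orbits, as each contains a composition factor of $P\ot\oB$. If $T$ and $T'$ are simple, then $T'$ is a composition factor of some $X\ot T$ by \eqref{eq:trans}, and the stabilizer of $T$ permutes these factors. So the stabilizers are commensurable. As $\Gamma$ is abelian, the kernel $\Gamma_0$ of the action has finite index in each of them.

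For $M,N\in\sM$, with $T$ running over the simple objects, put
\begin{gather*}
h(M,N)=\dim_\KK\Hom(M,N),\qquad h'(M,N)=\sum_T[M:T]\,h(T,N),\\
\langle M,N\rangle=\sum_{\gamma\in\Gamma/\Gamma_0}h'(\gamma\ot M,N).
\end{gather*}
Then $h\leq h'$. The last sum is finite, and does not change if either argument is tensored with an element of $\Gamma$. Since $P\cong P^*$,
\begin{equation}\label{eq:ineq}
\begin{split}
h'(M,P\ot N)&=\sum_T[M:T]\,h(P\ot T,N)\\
&\leq\sum_T[M:T]\,h'(P\ot T,N)=h'(P\ot M,N).
\end{split}
\end{equation}

Let $a_{ji}$ be the number of indecomposable summands of $P\ot P_i$ in the orbit of $P_j$. It is positive, because $P_j$ is a summand of $(P_j\ot P_i^*)\ot P_i$. By the Perron--Frobenius theorem there are positive reals $x_i,\lambda$ with $\sum_ia_{ji}x_i=\lambda x_j$. Therefore
\[
\sum_{i,j}x_ix_j\langle P_i\ot\oB,\,P\ot P_j\ot N\rangle=\sum_{i,j}x_ix_j\langle P\ot P_i\ot\oB,\,P_j\ot N\rangle,
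\]
both sides being $\lambda\sum_{i,j}x_ix_j\langle P_i\ot\oB,P_j\ot N\rangle$. So \eqref{eq:ineq} is an equality for all pairs $(\gamma\ot P_i\ot\oB,\,P_j\ot N)$. Taking $i=1$ and the composition factor $T=\gamma\ot\oB$, we get
\[
h(M,P_j\ot N)=h'(M,P_j\ot N)\qquad\text{for }M=P\ot\gamma\ot\oB .
\]
On short exact sequences in $M$, the function $h$ is subadditive and $h'$ is additive. Hence this equality passes to finite direct sums and subquotients, and holds for all $M\in\sM$. Thus $h(-,P_j\ot N)$ is additive, so that $P_j\ot N$ is injective, and so is $Q\ot N$.

It follows that $Q\ot-$ splits short exact sequences, and then $\Hom(Q\ot N,-)=\Hom(N,Q^*\ot-)$ is exact. If $N$ is a subquotient of $X\ot\oB$, then $P\ot N$ is a direct summand of $P\ot X\ot\oB$. As $N$ is a subobject and a quotient of $P\ot N$, we may take $Q'=P\ot X$.
\end{proof}

\subsection{The centroid}
Identify $\hM$ with the category of those objects of the Gabriel quotient that are sums of subobjects in $\sM$. The functor $\hZ\to\hM$, $Y\mapsto Y\ot\oB$, preserves colimits, so it has a right adjoint $U$.

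\begin{df}
The \emph{(extended) centroid} of $B$ is $C(B)=U(\oB)$. Thus
\begin{equation}\label{eq:univ}
\Hom_{\hZ}\bigl(Y,C(B)\bigr)=\Hom(Y\ot\oB,\oB)=\Hom_B(Y\ot B,\tB).
\end{equation}
\end{df}

Composition makes $C(B)$ an associative unital algebra acting on $\oB$. It therefore acts on $\tB$, by a bimodule morphism $C(B)\ot\tB\to\tB$.

\begin{proposition}\label{pr:centroid}
Let $K=C(B)$.
\begin{enumerate}
\item $M\mapsto M\ot_K\oB$ is an equivalence from the right $K$-modules in $\hZ$ to $\hM$.
\item $K$ is a $\sZ$-field, $\Hom_{\hZ}(\one,K)=\KK$, and $\dim_\KK\Hom_{\hZ}(X,K)<\infty$ for $X\in\sZ$.
\item If $B$ is simple, then $KB=B$ and $\Hom_{\hZ}(Y,K)=\Hom_B(Y\ot B,B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{pr:split}, the objects $Q\ot\oB$, with $Q\in\sZ$ projective, are projective generators of finite length of $\hM$. Since $\Hom(Q,U(N))=\Hom(Q\ot\oB,N)$, the functor $U$ is exact and faithful, and preserves direct sums. The canonical morphism $Y\ot K\to U(Y\ot\oB)$ is an isomorphism for $Y\in\sZ$ by rigidity, and hence for $Y\in\hZ$. Beck's monadicity theorem now gives (1); this is Ostrik's argument, see \cite[\S7.10]{EGNO}.

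By (1), $K$ is a simple right module over itself. In view of Lemma \ref{le:finite}, only commutativity is left in (2). Let $X\subseteq K$ with $X\in\sZ$. The kernel $I$ of the induced morphism $B\to X^*\ot(\tB/B)$ is nonzero, as the target is torsion. The action restricts to $f:X\ot I\to B$. Apply Lemma \ref{le:mu} to the two factors of $(X\ot I)\ot(X\ot I)$, in both orders. This gives
\[
f(X\ot f)\mu=m(f\ot f)=f(X\ot f)(e^X_X\ot B)\mu .
\]
So $d=m_K-m_Ke^X_X:X\ot X\to K$ acts as zero on $II\neq0$. The bimodule morphism $B\to(X\ot X)^*\ot\tB$ attached to $d$ has thus a nonzero kernel, and it vanishes by (T1) and (T2). By \eqref{eq:univ}, $d=0$.

If $B$ is simple then $I=B$ for every $X$, and (3) follows.
\end{proof}

\begin{corollary}\label{co:flat}
Let $K$ be any $\sZ$-field. For right $K$-modules $M$ in $\hZ$ and left $K$-modules $V$ in $\hC$, the product $M\ot_KV$ is exact in each variable, and is nonzero if $M$ and $V$ are nonzero.
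\end{corollary}
\begin{proof}
The pair $(\sZ,\sZ)$ is admissible, and $K$ is a simple algebra for it. By commutativity and unitality, the bimodule morphisms $Y\ot K\to K$ correspond to the morphisms $Y\to K$, so $K$ is its own centroid. By Proposition \ref{pr:centroid}(1), every $M$ is a directed union of modules of finite length, and Proposition \ref{pr:split} applies to these. Thus $P\ot-$ splits their short exact sequences and takes them to summands of modules $X\ot K$. Both exactness assertions follow, since $P\ot-$ is exact and faithful on $\hC$. If $M\neq0$, then $K$ is a subquotient of some $X\ot M$ by \eqref{eq:trans}, so $V$ is a subquotient of $X\ot M\ot_KV$.
\end{proof}

\begin{proposition}\label{pr:density}
Let $K=C(B)$ and $A=KB\subseteq\tB$. The functor $\Theta(M)=M\ot_KA$, from right $K$-modules in $\hZ$ to bimodules, is exact and fully faithful, and its values are torsion-free. For every subbimodule $N\subseteq\Theta(M)$ there is a unique submodule $M'\subseteq M$ such that $N\subseteq\Theta(M')$ with torsion quotient. If $B$ is simple, then $N=\Theta(M')$.
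\end{proposition}
\begin{proof}
Exactness is given by Corollary \ref{co:flat}. A module $M$ of finite length embeds in some $X\ot K$, so $\Theta(M)\subseteq X\ot A$ is torsion-free. The same follows for all $M$ by taking unions. The functor $M\mapsto\overline{\Theta(M)}=M\ot_K\oB$ is an equivalence onto $\hM$, and the quotient functor is faithful on torsion-free bimodules. So $\Theta$ is fully faithful.

There is a unique $M'$ with $\overline N=M'\ot_K\oB$. The image of $N$ in $\Theta(M/M')$ is torsion, hence zero. So $N\subseteq\Theta(M')$, and $N''=\Theta(M')/N$ is torsion. If $N''\neq0$, there is a nonzero morphism $X\ot B\to N''$ with $X\in\sZ$, since $N''$ is a quotient of $M'\ot B$. For simple $B$, this embeds $B$ in the torsion bimodule $X^*\ot N''$, which is impossible.
\end{proof}

\section{Loop algebras}\label{se:loop}

Let $K$ be a $\sZ$-field. The left $K$-modules in $\hC$ form a monoidal category ${}_K\hC$ under $\ot_K$, the right action being defined through $e^K$. A \emph{$K$-algebra} is an algebra in this category. In other words, it is an algebra $A$ in $\hC$ with a $K$-module structure such that $K\ot A\to A$ is a morphism of $A$-bimodules. Its ideals are required to be $K$-submodules.

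\begin{df}
The \emph{loop functor} $L_K:{}_K\hC\to\hC$ is the right adjoint of the monoidal functor $K\ot-$, that is, restriction of scalars. The \emph{loop algebra} of a $K$-algebra $A$ is the algebra $L_K(A)$.
\end{df}

For an algebra $B$, the $K$-algebra $K\ot B$ has the product $(m_K\ot m)(K\ot e^K_B\ot B)$. It is generated by $B$ as a $K$-module, so its ideals are the $K$-submodules that are also $B$-subbimodules. Consequently, for an extension $K\to K'$ and a $K$-algebra $A$, the quotient $K'\ot_KA$ of $K'\ot A$ is a $K'$-algebra.

\begin{df}
A $K$-algebra $A$ is \emph{absolutely simple} (\emph{absolutely prime}) if the $K'$-algebra $K'\ot_KA$ is simple (prime) for every extension $K\to K'$.
\end{df}

This is a strong condition, because the extensions of scalars include those that forget the grading or the coaction altogether.

\begin{example}\label{ex:abelian}
In Example \ref{ex:pairs}(1), a $\sZ$-field is a graded-field. So it is a twisted group algebra $K=\KK^{\tau}G_0$, for a field $\KK\supseteq\FF$, a subgroup $G_0$, and a symmetric $2$-cocycle $\tau$ on $G_0$ with values in $\KK^\times$. By \cite[Proposition 2.1]{Eld}, $\tau$ extends to a symmetric $2$-cocycle on $G$. Put $K'=\KK^\tau G$, and let $\pi:G\to G/G_0$ be the projection.

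For a $K$-algebra $A$, let $A_0$ be the component of neutral degree of $K'\ot_KA$. Then $K'\ot_KA=\KK^\tau G\ot_\KK A_0$, and the ideals of this $K'$-algebra correspond to the ordinary ideals of the $\KK$-algebra $A_0$. Grade $A_0$ by $G/G_0$, assigning degree $\pi(g)$ to $g^{-1}\ot A_g$. The subalgebra $A$ is then identified with
\[
\bigoplus_{g\in G}g\ot(A_0)_{\pi(g)}\subseteq\KK^\tau G\ot_\KK A_0 .
\]
Hence $L_K(A)$ is the cocycle twisted loop algebra $L_\pi^\tau(A_0)$ of \cite{Eld}. If $A$ is absolutely simple (prime), then $A_0\ot_\KK\KK'$ is simple (prime) as an ungraded algebra for every field extension $\KK'/\KK$. In the simple case this says that $A_0$ is central simple over $\KK$.
\end{example}

\section{Simple and prime algebras}\label{se:main}

\begin{theorem}\label{th:main}
Let $(\sC,\sZ)$ be an admissible pair, for instance a finite tensor category and its Drinfeld center.
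\begin{enumerate}
\item If $B$ is a simple algebra in $\hC$, then $B\cong L_K(A)$ for a $\sZ$-field $K$ and an absolutely simple $K$-algebra $A$. The algebra $B$ is central if and only if $K$ is connected. In that case, if $\sZ$ is finite, $K$ has finite length.
\item Conversely, if $K$ is a $\sZ$-field and $A$ is an absolutely simple $K$-algebra, then $L_K(A)$ is simple and its centroid is $K$.
\item Let $(K_1,A_1)$ and $(K_2,A_2)$ be as in \textup{(2)}. Then $L_{K_1}(A_1)\cong L_{K_2}(A_2)$ if and only if there are an isomorphism $\theta:K_1\to K_2$ and a $\theta$-semilinear isomorphism of algebras $A_1\to A_2$. Every isomorphism of the loop algebras is semilinear for a unique $\theta$.
\item If $B$ is a prime algebra in $\hC$, there are a $\sZ$-field $K$ and an absolutely prime $K$-algebra $A$ such that $B$ is a subalgebra of $L_K(A)$, $A=KB$, and $B$ has nonzero intersection with every nonzero ideal of $L_K(A)$.
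\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (4). Let $K=C(B)$ and $A=KB\subseteq\tB$. The kernel of $K\ot B\to A$ is a $K$-submodule and a subbimodule, hence an ideal. So $A$ is a $K$-algebra containing $B$ as a subalgebra. Since $A$ is torsion-free and $A/B$ is torsion, $B$ meets every nonzero ideal of $L_K(A)$.

Let $K\to K'$ be an extension. By Proposition \ref{pr:density},
\[
B\subseteq\Theta(K)\subseteq\Theta(K')=K'\ot_KA .
\]
Let $J$ be a nonzero ideal of $K'\ot_KA$, and let $M'\subseteq K'$ be the nonzero submodule attached to $J$ in that proposition. As $K'J\subseteq J$, the multiplication morphism $K'\ot M'\to K'/M'$ is killed by the equivalence $-\ot_K\oB$, so it is zero. Thus $M'$ is a left ideal, and $M'=K'$. Hence $\Theta(K')/J$ is torsion, which forces
\begin{equation}\label{eq:meet}
J\cap B\neq0 .
\end{equation}
Since $B$ is prime, so is $K'\ot_KA$.

For (1), we have $A=B$ by Proposition \ref{pr:centroid}(3). Now \eqref{eq:meet} gives $B\subseteq J$, so $J=K'\ot_KA$. Thus $A$ is absolutely simple. The remaining assertions follow from Proposition \ref{pr:centroid}, taking $Y=\one$ in part (3) and a projective generator $X$ in part (2).

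For (2), let $J$ be a nonzero ideal of $B=L_K(A)$. Both $KJ$ and $AA$ are nonzero ideals of the $K$-algebra $A$, so
\[
A=AA=A(KJ)=(KA)J\subseteq J .
\]
Hence $B$ is simple. Let $K'=C(B)$. By Proposition \ref{pr:centroid}(3), the action of $K$ comes from an extension $K\to K'$. The kernel of the action $K'\ot_KA\to A$ is a proper ideal, hence zero. Therefore the natural morphism $K\ot_KA\to K'\ot_KA$ is an isomorphism, and $(K'/K)\ot_KA=0$. Corollary \ref{co:flat} gives $K'=K$.

Finally, by Proposition \ref{pr:centroid}(3), an isomorphism of simple algebras induces a unique isomorphism of their centroids for which it is semilinear. So (3) follows from (2).
\end{proof}

\begin{corollary}\label{co:bijection}
The map $(K,A)\mapsto L_K(A)$ induces a bijection from the isomorphism classes of pairs consisting of a connected $\sZ$-field and an absolutely simple algebra over it, onto the isomorphism classes of central simple algebras in $\hC$.
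\end{corollary}

For abelian gradings, Example \ref{ex:abelian} turns part (1) into the realization theorem of \cite{Eld}. The isomorphism class of a connected $K$ amounts to a subgroup $G_0$ and a class in $\mathrm{H}^2_{\mathrm{sym}}(G_0,\FF^\times)$, and the automorphisms of $K$ are the characters of $G_0$. These are the data in the classification given there. Part (4) adds the following.

\begin{corollary}
Let $G$ be an abelian group and $B$ a $G$-graded-prime algebra. Then $B$ is a graded subalgebra of a cocycle twisted loop algebra $L_\pi^\tau(A_0)$ over a field $\KK\supseteq\FF$, where $A_0$ is prime as an ungraded algebra and remains so under all field extensions of $\KK$. Moreover, $B$ spans $L_\pi^\tau(A_0)$ over $\KK^\tau(\ker\pi)$ and meets all its nonzero graded ideals.
\end{corollary}

No field can be omitted from Theorem \ref{th:main}. For abelian gradings one may take $A=K$. For finite tensor categories a construction is needed.

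\begin{proposition}
If $\sC$ is finite and $\sZ$ is its center, every $\sZ$-field $K$ is the centroid of a simple algebra.
\end{proposition}
\begin{proof}
We construct an algebra $A$, with $AA\ne0$, such that for any $X\in\hZ$ every subbimodule of $X\ot A$ is $X'\ot A$ for a subobject $X'\subseteq X$ in $\hZ$. Then $K\ot A$ is an absolutely simple $K$-algebra, and Theorem \ref{th:main}(2) applies.

Let $W=\one\oplus Q$, with $Q$ a projective generator of $\sC$, and let $p:W\to\one$ be the projection. Let $A=\bigoplus_{i\geq0}W_i$ be a sum of copies of $W$. Choose a sequence $(i_l,j_l,f_l)_{l\geq1}$, with $i_l<l$, in which every triple $(i,j,f)$, with $f$ in a fixed basis of $\Hom(W\ot W,W)$, occurs infinitely often. Define the product to be $f_l$, with values in $W_{j_l}$, on $W_{i_l}\ot W_l$ and on $W_l\ot W_{i_l}$, and zero on the other summands.

Let $J\subseteq X\ot A$ be a subbimodule, and let $J_0\subseteq X\ot W$ be the sum of its projections. Multiply the subobjects of finite length of $J$ on the right by $W_l$, for large $l$. This shows that $J\cap(X\ot W_j)$ contains $(X\ot f)(J_0\ot W)$ for all $j$ and all $f:W\ot W\to W$. The choice $f=W\ot p$ gives $J=\bigoplus_jJ_0$. Put $X'=J_0\cap(X\ot\one)$. The choice $f=p\ot W$ gives $X'\ot W\subseteq J_0$. The dual ${}^*W$ is a quotient of a sum of copies of $W$, so the morphisms $f:W\ot W\to\one$ show that evaluation maps $J_0\ot{}^*W$ into $X'$. Hence $J_0=X'\ot W$.

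In the same way, left multiplications give $J_0=e^X_W(W\ot X')$. Since $W$ is a generator, $e^X_V(V\ot X')=X'\ot V$ for all $V$, so $X'$ is a subobject in $\hZ$.
\end{proof}

\section{The Hopf algebra case}\label{se:Hopf}

Let $H$ be a finite-dimensional Hopf algebra with antipode $S$, and let $\sC$ be its category of finite-dimensional right comodules. Algebras in $\hC$ are comodule algebras; module algebras are covered by passing to $H^*$. The center $\sZ$ consists of the finite-dimensional Yetter--Drinfeld modules, that is, right modules and comodules $X$ satisfying the first formula below, with $e^X$ given by the second:
\[
(x\cdot h)_0\ot(x\cdot h)_1=x_0\cdot h_2\ot S(h_1)x_1h_3,\qquad e^X_V(v\ot x)=x\cdot S^{-1}(v_1)\ot v_0 .
\]
Equivalently, they are modules over the Drinfeld double, which has dimension $(\dim H)^2$. The word \emph{stable} and the notation $X^H$ will refer to the action only.

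With the regular coaction and the action $x\cdot h=S(h_1)xh_2$, the algebra $H$ is a $\sZ$-field. By the fundamental theorem of Hopf modules, $W\mapsto W\ot H$ is an equivalence from vector spaces to ${}_H\hC$. For a comodule $V$ there is an isomorphism of Hopf modules
\begin{equation}\label{eq:psi}
H\ot V\longrightarrow V\ot H,\qquad h\ot v\mapsto v_0\ot hv_1,
\end{equation}
where $H$ acts and coacts on the last factor of the target. If $V$ is a comodule algebra, this is an isomorphism of algebras onto the ordinary tensor product. So extension of scalars to $H$ forgets the coaction.

\begin{theorem}\label{th:Hopf}
Let $B$ be an $H$-comodule algebra, of any dimension, which is central simple in $\hC$. Let $K=C(B)$.
\begin{enumerate}
\item $\dim K\leq(\dim H)^2$.
\item The map $\fa\mapsto\fa B$ is an isomorphism from the lattice of stable ideals of $K$ onto the lattice of all ordinary ideals of $B$. The ordinary centroid of $B/\fa B$ is $(K/\fa)^H$.
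\item Let $\fm$ be a maximal stable ideal of $K$. Then $A=B/\fm B$ is simple as an ordinary algebra, and its centroid is a finite extension of $\FF$. Let $K$ act on $A\ot H$ by $z(a\ot h)=z_0a\ot z_1h$, and let
\[
\rho:A\longrightarrow(A\ot H)/\fm(A\ot H)
\]
be induced by the coaction of $B$. Then $b\mapsto(b_0+\fm B)\ot b_1$ is an isomorphism of comodule algebras from $B$ onto
\begin{equation}\label{eq:loop}
\Bigl\{\sum a\ot h\in A\ot H\ \Big|\ \sum\rho(a)\ot h=\sum[a\ot h_1]\ot h_2\Bigr\},
\end{equation}
where the brackets denote classes modulo $\fm(A\ot H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{th:main}, $K$ is finite-dimensional. The right multiplications and the Drinfeld double generate an algebra of operators on $K$ of dimension at most $(\dim K)(\dim H)^2$. This algebra is irreducible with commutant $\FF$, so it is $\End_\FF(K)$ by the density theorem. This gives (1).

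By \eqref{eq:psi}, the ordinary ideals of $B$ correspond to the subbimodules of $H\ot B=\Theta(H\ot K)$ that are closed under left multiplication by $H$. By Proposition \ref{pr:density}, these correspond to the right $K$-submodules of $H\ot K$ in $\hZ$ with the same property. Transport the structure of $H\ot K$ to $K\ot H$ by \eqref{eq:psi}. The Hopf submodules are then the $\fa\ot H$, for subspaces $\fa\subseteq K$, and
\[
(z\ot h)z'=zz'_0\ot hz'_1,\qquad(z\ot h)\cdot g=z\cdot g_2\ot S(g_1)hg_3 .
\]
So the submodules in question are those for which $\fa$ is a stable right ideal. Such an ideal is two-sided, since $z'z=\bigl(z\cdot S^{-1}(z'_1)\bigr)z'_0$.

For $V\in{}_K\hC$, the isomorphism $(K\ot H)\ot_KV\to V\ot H$ sends $(z\ot h)\ot v$ to $zv_0\ot hv_1$. It takes $(\fa\ot H)\ot_KV$ onto $\fa V\ot H$. Thus the ideal attached to $\fa$ is $\fa B$, and
\begin{equation}\label{eq:fibre}
\bigl((K/\fa)\ot H\bigr)\ot_KV\cong(V/\fa V)\ot H .
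\end{equation}
The ordinary centroid of $B/\fa B$ is the algebra of $H$-linear bimodule endomorphisms of $(B/\fa B)\ot H$. As $\Theta$ is fully faithful, these correspond to the endomorphisms of the right $K$-module $K/\fa$ that commute with the action of $H$, that is, to $(K/\fa)^H$. This proves (2) and the first assertion of (3).

By \eqref{eq:fibre} and Corollary \ref{co:flat}, the functor $\omega(V)=V/\fm V$ from ${}_K\hC$ to $K/\fm$-modules is exact and faithful. Its right adjoint is $R(W)=W\ot H$, with $K$ acting as in the statement, and the unit of the adjunction is $v\mapsto(v_0+\fm V)\ot v_1$. By Beck's theorem $\omega$ is comonadic. So the unit identifies $B$ with the equalizer of the two natural maps $R\omega(B)\to R\omega R\omega(B)$, which is \eqref{eq:loop}. The unit is multiplicative because the coaction is.
\end{proof}

Formula \eqref{eq:loop} is the counterpart of the classical loop construction: when $H=\FF G$ and $\rho$ is a grading by a quotient group, with projection $\pi$, it gives $\bigoplus_gA_{\pi(g)}\ot g$.

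We end by showing that Theorem \ref{th:main}(1) fails for some infinite-dimensional Hopf algebras, even commutative and cosemisimple ones.

\begin{example}
Let $\FF$ have characteristic $0$, and let $H=\FF[a,b,c,d]/(ad-bc-1)$ be the coordinate algebra of $\mathrm{SL}_2$. Let $\sZ$ be either $\sC$ with the flip, or the whole center of $\sC$. In both cases $H$ is a $\sZ$-field, and \eqref{eq:psi} remains valid. The derivation $\partial$ with $\partial a=c$, $\partial b=d$, $\partial c=\partial d=0$ is a comodule map, with kernel $\FF[c,d]$. Let $B$ be the comodule $H$ with the product
\[
u\circ v=u\,\partial v .
\]
Let $J$ be a costable ideal and $0\neq u\in J$. If $\partial u=0$, then $\partial(u\circ a^2)=2uc^2\neq0$. So $B\circ J=H\,\partial(J)$ is a nonzero costable ideal of $H$, and therefore equals $H$. Thus $B$ is simple in $\hC$.

Suppose that $B$ is an algebra over a $\sZ$-field $K$. Each $z\in K$ acts by an operator that commutes with the multiplications by $\partial(H)$, in particular by $c,d,ac,bd$. These elements generate the field of fractions of $H$. Hence $z$ acts as multiplication by an element $\varphi(z)\in H$, and $\varphi$ is a homomorphism of comodule algebras. Compatibility with left multiplications reads
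\[
u\,\partial\bigl(\varphi(z)v\bigr)=\varphi\bigl(z\cdot S^{-1}(u_2)\bigr)u_1\,\partial v .
\]
For $u=v=1$ we get $\varphi(z)\in\FF[c,d]$. Then $u\varphi(z)=u_1\varphi\bigl(z\cdot S^{-1}(u_2)\bigr)$, and convolution with $S$ gives $\varphi(z\cdot h)=\varepsilon(h)\varphi(z)$. So $K\to\FF[c,d]/(c,d)=\FF$ is a homomorphism of algebras in $\hZ$, which forces $K=\FF$.

However, $cH$ is a proper nonzero ordinary ideal of $B$, so the $H$-algebra $H\ot B$ is not simple. Therefore $B$ is not absolutely simple over any $\sZ$-field.
\end{example}

\end{document}
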